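\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\outcome}{\textnormal{\textsf{outcome}}}
\newcommand{\Inf}{\textnormal{\textsf{inf}}}
\newcommand{\parity}{\textnormal{\textsf{parity}}}
\newcommand{\mem}{\textnormal{\textsf{mem}}}
\newcommand{\Obs}{\textnormal{\textsf{Obs}}}
\newcommand{\DE}{\textnormal{\textsf{DE}}}
\newcommand{\sinit}{s_{\sf init}}
\newcommand{\cc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\ov}{\overline}

\title{The Exact Complexity of Doomsday Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A doomsday equilibrium of a multi-player game on a graph is a strategy profile under which all players win, and in which each player ensures on his own that he loses only if everybody loses. Chatterjee, Doyen, Filiot and Raskin showed that the existence problem for parity objectives is \cc{NP}-hard, \cc{coNP}-hard and in \cc{PSpace}, and left its exact complexity open.

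We show that it is \cc{PSpace}-complete, already for three players. This is one case of a complete classification, which covers every mixture of safety, reachability, B\"uchi, co-B\"uchi, parity, Rabin, Streett and Muller objectives, with bounded or unbounded numbers of players and priorities. With perfect information the problem is either equivalent to parity games or complete for \cc{PTime}, \cc{NP}, \cc{coNP}, $\Theta_2^p$ or \cc{PSpace}, and a simple count tells which. For $n$ players and priorities up to $d$ we give an algorithm running in time $n^{O(nd)}$ times a polynomial, which is optimal under the Exponential Time Hypothesis. With imperfect information the problem is \cc{2ExpTime}-complete if Muller objectives are allowed, and \cc{ExpTime}-complete otherwise.
\end{abstract}

\section{Introduction}

Games on finite graphs with $\omega$-regular objectives are a standard model for the synthesis of reactive systems. When a system consists of several agents with goals of their own, as a protocol does, the game is no longer zero-sum, and one looks for an equilibrium. Secure equilibria~\cite{CHJ06} and rational synthesis~\cite{CFGR16} are two well-studied ways of doing so.

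Doomsday equilibria were introduced by Chatterjee, Doyen, Filiot and Raskin~\cite{CDFR} with fair-exchange protocols in mind. All players win if they follow the equilibrium, and no coalition can make an obedient player lose without making everybody lose. These authors studied the existence problem when all objectives are of the same type. With perfect information they proved it \cc{PTime}-complete for reachability, B\"uchi and co-B\"uchi objectives, and \cc{PSpace}-complete for safety objectives. With imperfect information they proved it \cc{ExpTime}-complete for these four types and for parity objectives. For parity objectives with perfect information they obtained a \cc{PSpace} upper bound, \cc{NP}-hardness for two players and \cc{coNP}-hardness for three.

To our knowledge this gap has remained open. The same gap appears in recent work on constrained secure equilibria~\cite{MTS25}. The closest completeness result concerns the strong secure equilibria of Brice et al.~\cite{BRSSB24}, whose fixed-payoff problem is \cc{PSpace}-complete for parity objectives and an unbounded number of players (see also~\cite[Theorem~25]{Bri26}). That lower bound already holds for co-B\"uchi objectives, for which doomsday equilibria are in \cc{PTime}, so it does not carry over.

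In this paper we close the gap, and we drop the assumption that all objectives are of the same type. The complexity turns out to depend finely on the mixture.

\begin{example}
Consider the participants of a repeated exchange. Suppose first that each of them wants to be served infinitely often, provided that he asks infinitely often. This is a parity objective with priorities $0$ (served), $1$ (asks) and $2$. Doomsday means that everybody keeps asking and eventually nobody is served. We will see that the existence problem is in \cc{PTime} for any number of such participants.

Suppose instead that each participant wants to be served infinitely often and cheated only finitely often. The priorities are now $1$ (cheated), $2$ (served) and $3$. Each participant can be made to lose in two ways, and the problem is \cc{coNP}-complete. If a single further participant has an arbitrary parity objective, it becomes \cc{PSpace}-complete. \hfill$\square$
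\end{example}

We describe a mixture by a \emph{signature}, which says how many players have an objective of each type. Our contributions are the following; Table~\ref{tab:summary} shows what they give for parity objectives.
\begin{enumerate}
\item \emph{(Perfect information, Theorem~\ref{thm:main}).} We attach a weight to each signature. The problem is \cc{PTime}-complete for weight $0$, and equivalent to parity games for weight $1$. It is complete for \cc{NP}, \cc{coNP} or $\Theta_2^p$ for weight $2$, and \cc{PSpace}-complete for every larger weight. In particular, three parity players, or two Rabin players, or two Streett players suffice for \cc{PSpace}-hardness.
\item \emph{(Running time, Theorem~\ref{thm:time}).} For $n$ players with priorities up to $d$, the problem can be solved in time $n^{O(nd)}|G|^{O(1)}$. Under the Exponential Time Hypothesis (ETH) the exponent is optimal up to a constant factor, throughout the range $n\ge2$, $d\ge3$.
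\item \emph{(Imperfect information, Theorem~\ref{thm:imperfect}).} The problem is \cc{2ExpTime}-complete for the signatures with a Muller player, and \cc{ExpTime}-complete for all others.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
priorities $0,\dots,d$ & $n=2$ & fixed $n\ge3$ & unbounded $n$\\
\hline
$d\in\{1,2\}$ & \cc{PTime-C} & \cc{PTime-C} & \cc{PTime-C}\\
fixed $d\ge3$ & \cc{PTime-C} & \cc{PTime-C} & \cc{coNP-C}\\
unbounded $d$ & \cc{NP-C} & \cc{PSpace-C} & \cc{PSpace-C}\\
\hline
\end{tabular}
\vspace{2mm}
\caption{\label{tab:summary}Results for $n$ players with parity objectives and perfect information. The \cc{NP-C} entry already follows from~\cite{CHJ06,CDFR}.}
\end{table}

Several ideas in the proofs come from earlier work. Retaliation regions are from~\cite{CDFR}. The arena in our \cc{PSpace} lower bound, and the idea of letting the outermost recurring variable decide the winner, are from Hunter and Dawar's lower bound for Muller games~\cite{HD05}; our contribution there is to express the condition by three parity objectives. Theorem~\ref{thm:time} transfers techniques developed for generalized parity and Rabin games by Calude et al.~\cite{CJKLS22} and Casares et al.~\cite{CPPST24}. The \cc{2ExpTime} lower bound compares addresses through the winning condition, in the manner of Safra and Vardi~\cite{SV89}. Mixtures of objective types in zero-sum games were studied in~\cite{BHR16}.

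\section{Doomsday Equilibria and Signatures}

In this section we recall the model of~\cite{CDFR} and define signatures and their weight.

\paragraph{{\bf Game arenas}}
An $n$-player arena $G$ has a finite set $S$ of states, partitioned into $S_1,\dots,S_n$, an initial state $\sinit$, a finite set $\Sigma$ of actions, and a transition function $\Delta:S\times\Sigma\to S$. A play is an infinite path from $\sinit$, in which Player~$i$ chooses the action at the states of $S_i$. A strategy $\lambda_i$ of Player~$i$ maps the prefixes of plays ending in $S_i$ to actions, and $\outcome_i(\lambda_i)$ is the set of plays consistent with it. The strategy \emph{enforces} $U\subseteq S^\omega$ if $\outcome_i(\lambda_i)\subseteq U$. We usually describe arenas by their edges. In two-player zero-sum games the players are Eve and Adam, and the objective given is Eve's. All such games considered here are determined.

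\paragraph{{\bf Winning objectives}}
Let $\Inf(\rho)$ be the set of states that occur infinitely often in $\rho$. We use the following \emph{types} of objectives.
\begin{itemize}
\item \emph{Safety}, \emph{reachability}, \emph{B\"uchi}, \emph{co-B\"uchi}: the play respectively stays in, visits, visits infinitely often, or eventually stays in a given set of states.
\item \emph{Parity}: for $p:S\to\mathbb N$, the objective $\parity(p)$ requires $\min p(\Inf(\rho))$ to be even. We may assume that $p\le2|S|$. For each $d\geq1$, the type \emph{parity$_d$} allows only the priorities $0,\dots,d$.
\item \emph{Rabin}: given a list of pairs $(E,F)$ of sets of states, $\Inf(\rho)$ avoids $E$ and meets $F$ for some pair. \emph{Streett} objectives are the complements of Rabin objectives.
\item \emph{Muller}: $\Inf(\rho)$ satisfies a given Boolean formula with one variable per state (the Emerson--Lei representation).
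\end{itemize}
Every type contains the \emph{trivial} objectives $\emptyset$ and $S^\omega$. Parity objectives are closed under complement, and are both Rabin and Streett objectives with polynomially many pairs. Unions of Rabin objectives are Rabin, and intersections of Streett objectives are Streett. B\"uchi and co-B\"uchi objectives are parity$_2$ objectives. A single Rabin pair $(E,F)$ is the parity objective with priority $1$ on $E$, $2$ on $F\setminus E$ and $3$ elsewhere.

We use three classical results. If Eve wins a Rabin game, she has a memoryless winning strategy~\cite{EJ99}. The existence of a path satisfying a Streett objective is decidable in polynomial time~\cite{EL87}. Muller games are in \cc{PSpace}~\cite{HD05}.

\paragraph{{\bf Doomsday equilibria}}
Given objectives $\varphi_1,\dots,\varphi_n$, the \emph{retaliation objective} of Player~$i$ is
\[
W_i=\varphi_i\cup\bigcap_{j\ne i}\ov{\varphi_j}.
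\]
A profile $(\lambda_1,\dots,\lambda_n)$ is a \emph{doomsday equilibrium} (DE) if its outcome belongs to $\bigcap_j\varphi_j$ and each $\lambda_i$ enforces $W_i$. Let $R_i$ be the set of states from which Player~$i$ can enforce $W_i$, and let $R=\bigcap_iR_i$.

\paragraph{{\bf Signatures}}
A \emph{signature} $\mu$ maps each type to a value in $\mathbb N\cup\{\infty\}$. We require that finitely many values are nonzero and that they sum to at least $2$. The problem $\DE(\mu)$ asks whether a given game has a DE. Its instances have $\mu(t)$ players with an objective of type $t$, or any number of them if $\mu(t)=\infty$.

The parity, Rabin and Streett players are called \emph{heavy}. Here and below, ``parity player'' refers to the type without a bound on the priorities. If $\mu(\text{parity}_d)=\infty$ for some $d\ge3$, then $\mu$ \emph{has a crowd}, which consists of the players of all such types. The \emph{weight} of $\mu$ is
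\begin{align*}
w(\mu)={}&\mu(\text{parity})+2\mu(\text{Rabin})+2\mu(\text{Streett})+3\mu(\text{Muller})\\
&+2\,[\mu\text{ has a crowd}]+3\,[\mu(\text{safety})=\infty],
\end{align*}
where a bracket is $1$ if the statement holds and $0$ otherwise.

\section{Complexity of DE for Perfect Information Games}

Recall that $\Theta_2^p$ is the class of problems solvable in polynomial time with one round of parallel queries to \cc{NP}. This section proves the following classification, and then determines the running time for parity objectives.

\begin{theorem}\label{thm:main}
For every signature $\mu$, the problem $\DE(\mu)$ is:
\begin{itemize}
\item \cc{PTime}-complete if $w(\mu)=0$;
\item equivalent to solving parity games, under polynomial-time many-one reductions, if $w(\mu)=1$;
\item if $w(\mu)=2$: \cc{NP}-complete if $\mu$ consists of two parity players and nobody else, \cc{coNP}-complete if $\mu$ has a crowd, and $\Theta_2^p$-complete otherwise;
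\item \cc{PSpace}-complete if $w(\mu)\ge3$.
\end{itemize}
\end{theorem}

\paragraph{{\bf Generic algorithm}}
We compute $R$ and then search for a suitable path. The next lemma extends to mixed objectives the characterizations given in~\cite{CDFR} for each type separately.

\begin{lemma}\label{lem:path}
Let $T$ be the union of the targets of the reachability players, and let $Z$ be the set of states of $R$ that are safe for all safety players.
\begin{itemize}
\item[(a)] If there is no reachability player, a DE exists iff some play stays in $Z$ and satisfies all objectives.
\item[(b)] Otherwise, a DE exists iff some finite path from $\sinit$ to $T$ stays in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a finite sequence of states \emph{neutral} if its states lie outside $T$ and are safe for all safety players. Adding or removing a neutral prefix does not affect membership in any $\varphi_j$, and hence in any $W_i$.

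Let $\rho$ be the outcome of a DE. All its states are safe for all safety players. If $\pi s$ is a prefix of $\rho$ with $\pi$ neutral, then the continuation of $\lambda_i$ after $\pi$ enforces $W_i$ from $s$, so $s\in Z$. In case (a) this applies to all states of $\rho$. In case (b) the play $\rho$ visits $T$, and it applies to all states up to and including the first visit.

Conversely, let $\rho$ be the play in (a), or the path in (b) cut at its first state $t\in T$. Player~$i$ follows $\rho$. If another player leaves $\rho$ at a state $s$, then Player~$i$ switches to a strategy that enforces $W_i$ from $s$, regarding the play as having started at $s$. In case (b) he does the same when $t$ is reached along $\rho$. The prefix before the switch is neutral, so the resulting play is in $W_i$. In case (a), if there is no switch, the play is $\rho$ and everybody wins. In case (b), some reachability player wins every play starting at $t$, so on these plays $W_i$ coincides with $\varphi_i$. Thus the outcome of the profile satisfies all objectives in this case too. \qed
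\end{proof}

We call the condition of Lemma~\ref{lem:path} the \emph{path condition}. It is monotone in $R$. Given $R$, it can be checked in polynomial space by trying all candidates for $\Inf(\rho)$. If there is no Muller player and at most one Rabin player, it can be checked in polynomial time: for each pair of the Rabin player, what remains is a Streett objective.

\paragraph{{\bf Solving the retaliation games}}
Given sets $X_1,\dots,X_D\subseteq S$, the \emph{pattern} of $X\subseteq S$ is $\{l\mid X\cap X_l\ne\emptyset\}$. The pattern of a play $\rho$ is that of $\Inf(\rho)$. Note that a parity objective with priorities $0,\dots,d$ depends only on the pattern for the chain of $d$ sets $\{p\le0\}\subseteq\dots\subseteq\{p\le d-1\}$. We first recall the latest appearance record~\cite{GH82}, in a form that exploits such chains.

\begin{lemma}\label{lem:lar}
Let $X_1,\dots,X_D$ be divided into chains for inclusion, of lengths $\ell_1,\dots,\ell_c$. Suppose that the winner of a play is a polynomial-time computable function of its pattern. Then the game reduces to a parity game with at most $|S|\cdot D!/(\ell_1!\cdots\ell_c!)$ states and priorities $0,\dots,2D+1$, in time polynomial in this bound and the input size.
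\end{lemma}

\begin{proof}
A \emph{record} is an ordering of $1,\dots,D$ in which each chain is listed from its largest set to its smallest (with ties broken in a fixed way). There are $D!/(\ell_1!\cdots\ell_c!)$ records. On visiting $s$, move the indices $l$ with $s\in X_l$ to the front, keeping their relative order. In each chain these indices form an initial segment, so the result is a record. Let $h$ be the old position of the last moved index, or $0$ if there is none. Give the step priority $2(D-h)$ if the first $h$ indices of the old record form a winning pattern, and $2(D-h)+1$ otherwise.

On a play with pattern $L$, the first $|L|$ positions are eventually occupied by $L$ forever. From then on $h\le|L|$, with equality infinitely often. So the least priority seen infinitely often is even iff $L$ is winning. \qed
\end{proof}

A \emph{game with $q$ switches} is given by sets $X_1,\dots,X_q$ and a table of objectives $(U_L)_{L\subseteq\{1,\dots,q\}}$. Eve wins a play with pattern $L$ iff it belongs to $U_L$. A constant number of switches does not increase the complexity, although Eve may now need memory in the Rabin case.

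\begin{lemma}\label{lem:switch}
For fixed $q$, deciding whether Eve wins a game with $q$ switches
\begin{itemize}
\item[(i)] is in \cc{PTime} if every $U_L$ is trivial;
\item[(ii)] reduces in polynomial time to parity games if, for a single function $p$, every $U_L$ is trivial, $\parity(p)$ or $\ov{\parity(p)}$;
\item[(iii)] is in \cc{NP} if every $U_L$ is Rabin, and in \cc{coNP} if every $U_L$ is Streett.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), Lemma~\ref{lem:lar} gives a parity game of linear size with a constant number of priorities. For (ii), add the chain of $p$, of length $d$ say. There are then at most $(d+q)^q$ records.

For (iii), by determinacy it suffices to treat Rabin tables. We use the theorem of Dziembowski, Jurdzi\'nski and Walukiewicz~\cite{DJW97}. Call a nonempty set $X\subseteq S$ winning or losing according to whether Eve wins when $\Inf(\rho)=X$. The \emph{children} of $X$ are its maximal nonempty subsets of the opposite status. Put $\mem(X)=1$ if $X$ has no children. Otherwise let $\mem(X)$ be the sum of $\mem(Y)$ over the children $Y$ if $X$ is winning, and their maximum if $X$ is losing. The theorem says that if Eve wins, she has a winning strategy with $\mem(S)$ memory states.

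Let $a(X)$ be the number of pairs $(E,F)$ in the table such that $F$ meets $X$, and let $c(X)$ be the size of the pattern of $X$. We show by induction on $|X|$ that
\[
\mem(X)\le B(a(X),c(X)),\qquad\text{where } B(a,c)=2^{qc}\binom{a+c}{c}.
\]
The functions $a$, $c$ and $B$ are monotone, so only a winning $X$ with children needs attention. If two sets with pattern $L$ satisfy no pair of $U_L$, then their union has pattern $L$ and satisfies no pair of $U_L$ either. Hence distinct children of $X$ have distinct patterns. Suppose that a child $Y$ has the same pattern $L$ as $X$, and let $(E,F)$ be a pair of $U_L$ satisfied by $X$. Since $Y$ avoids $E$ and is losing, it avoids $F$, so $a(Y)<a(X)$. There are fewer than $2^q$ other children, and each has $c(Y)<c(X)$. With $a=a(X)$ and $c=c(X)$, and omitting the second term if $c=0$, we get
\[
\mem(X)\le B(a-1,c)+2^qB(a,c-1)=B(a,c).
\]
Thus $\mem(S)\le2^{q^2}\binom{k+q}{q}$, where $k$ is the total number of pairs. This is polynomial, so a winning strategy can be guessed. To verify it, check for each $L$ that no consistent play has pattern $L$ and lies outside $U_L$. This asks for the absence of a path satisfying a Streett objective, and takes polynomial time. \qed
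\end{proof}

\paragraph{{\bf Upper bounds}}

\begin{lemma}\label{lem:upper}
The upper bounds of Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
We first compute $R_i$ in polynomial space for an arbitrary signature. For a set $P$ of safety and reachability players, obtain $W_i^P$ from $W_i$ by declaring that the safety players in $P$ lose and the reachability players in $P$ win. Let $e(s)$ be the set of players for whom $s$ is unsafe or is a reachability target. To solve the game for $W_i^P$, go through the states $s$ with $e(s)\not\subseteq P$. Decide recursively whether Player~$i$ can enforce $W_i^{P\cup e(s)}$ from $s$, and turn $s$ into a winning or losing sink accordingly. On plays that avoid these sinks, the safety and reachability objectives have fixed truth values. So we are left with a Muller game of polynomial size. The recursion has depth at most $n+1$, and $W_i^\emptyset=W_i$. By Lemma~\ref{lem:path}, $\DE(\mu)$ is in \cc{PSpace}.

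Now let $w(\mu)\le2$. There is no Muller player, the number of safety players is bounded, and the path condition can be checked in polynomial time. Let $H$ consist of the heavy players and the crowd, and fix $i$. We extend the arena by a polynomial amount of deterministic bookkeeping, and define a bounded number of switches whose pattern tells whether all players outside $H\cup\{i\}$ lose. These players are treated as follows.
\begin{itemize}
\item One bit records whether a target of any of the reachability players has been visited, and one bit per safety player records a violation. The states where a bit is set form a switch.
\item There are boundedly many players of types parity$_d$ with $d\ge3$ outside the crowd. Each contributes his chain of $d$ sets.
\item All remaining players have priorities in $\{0,1,2\}$. Such a player loses iff he sees $0$ finitely often and $1$ infinitely often. One switch is the union of their sets of priority $0$. A counter cycles through these players, advancing when the current one sees priority $1$, and a second switch marks the completion of a cycle.
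\end{itemize}
If Player~$i$ is not heavy, we add one bit or a bounded chain so that the pattern also tells whether he wins. Put $K_i=\bigcap_{j\in H\setminus\{i\}}\ov{\varphi_j}$. On the plays of any one pattern, $W_i$ now coincides with $\varphi_i$ or with $\varphi_i\cup K_i$ if Player~$i$ is heavy. It coincides with a trivial objective or with $K_i$ if he is not. We apply Lemma~\ref{lem:switch} to the queries ``$s\in R_i$''.

If $w(\mu)=0$, then $H=\emptyset$, all table entries are trivial, and we obtain \cc{PTime}.

If $w(\mu)=1$, then $H$ is a single parity player and every query reduces to a parity game. Write the path condition as a polynomial-size circuit in the answers, with negations only at the inputs. Let Eve move at the $\vee$-gates and Adam at the $\wedge$-gates, and attach to each input the queried game or its dual. This is a single parity game, which Eve wins iff a DE exists.

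If $w(\mu)=2$, there are three possibilities for $H$.
\begin{itemize}
\item $H$ is a crowd. Every $K_i$ is Streett, so every query is in \cc{coNP}. Since the path condition is monotone, we can certify that there is no DE by giving states outside $R$, with certificates, whose removal falsifies it. Hence $\DE(\mu)\in\cc{coNP}$.
\item $H$ consists of two parity players. The tables are Rabin for $i\in H$ and Streett for $i\notin H$, so $\DE(\mu)\in\Theta_2^p$. If there are no other players, all queries are in \cc{NP}. We then guess a subset of $R$, with certificates, that satisfies the path condition. Hence $\DE(\mu)\in\cc{NP}$.
\item $H$ is a single Rabin or Streett player $h$. The nontrivial entries are $\varphi_h$ for $i=h$ and $\ov{\varphi_h}$ for $i\ne h$. Each query is in \cc{NP} or in \cc{coNP}, so $\DE(\mu)\in\Theta_2^p$. \qed
\end{itemize}
\end{proof}

\paragraph{{\bf Lower bounds}}
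Fix a list of $n\ge2$ types. A \emph{test} is a two-player arena together with objectives $\psi_1,\dots,\psi_n$ of these types and an \emph{index} $i$. It \emph{succeeds} if Eve can enforce its retaliation objective $\psi_i\cup\bigcap_{j\ne i}\ov{\psi_j}$. All our hardness results go through the next lemma.

\begin{lemma}\label{lem:test}
Let $(A_1,B_1),\dots,(A_m,B_m)$ be pairs of tests, where each $A_t$ has at least one empty objective. One can construct in logarithmic space an $n$-player game with objectives of the given types that has a DE iff, for some $t$, both $A_t$ and $B_t$ succeed.
\end{lemma}

\begin{proof}
The game has two sinks $\top$ and $\bot$. A \emph{veto chain} for a set of players is a path with one state for each of them, where each state has an extra edge to $\bot$. The initial state belongs to Player~1. For each $t$ it has an edge to a fresh veto chain for all players, which continues with $a_t\to b_t\to\top$.

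Let $i$ be the index of $A_t$. The state $a_t$ belongs to some Player~$i'\ne i$. It has a second edge, to a veto chain for all players except $i$, which leads to the initial state of a copy of $A_t$. In this copy, Eve's states belong to Player~$i$ and Adam's to Player~$i'$. The test $B_t$ is attached to $b_t$ in the same way.

Everybody wins in $\top$, everybody loses in $\bot$, and inside each copy the objectives are those of the test. The remaining states lie on no cycle, are safe, and are not targets. These requirements define objectives of the given types. For instance, a Rabin player receives his pairs from all the copies and the pair $(\emptyset,\{\top\})$.

Consider a DE. Its outcome passes through some $a_t$. It cannot enter the copy of $A_t$, where somebody always loses, so it passes through $b_t$ as well. At $a_t$, the players other than the index $i$ of $A_t$ can steer the play into the copy after a neutral prefix. As $\lambda_i$ enforces $W_i$, the test $A_t$ succeeds. The same argument applies to $B_t$.

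Conversely, let $A_t$ and $B_t$ succeed. Both sinks are in $R$. If the play branches off from $a_t$ or $b_t$ towards a test, then the index of that test retaliates by winning it, and any other player retaliates by moving to $\bot$. So $b_t\in R$, and then $a_t\in R$. By backward induction the veto chain before $a_t$ lies in $R$. The initial state is in $R$, because every player can move to $\bot$ whichever chain is chosen. The path through $a_t$ and $b_t$ to $\top$ thus satisfies the path condition. \qed
\end{proof}

A test whose objectives are all empty always succeeds, so Lemma~\ref{lem:test} also applies to a single test. We now give the two families of hard games from which the tests are built.

\begin{lemma}\label{lem:qbf}
Deciding whether Eve can enforce $\parity(p_0)\cup(\parity(p_1)\cap\parity(p_2))$ is \cc{PSpace}-hard.
\end{lemma}

\begin{proof}
Let $\Phi=Q_1x_1\cdots Q_mx_m\,\phi$ be a quantified Boolean formula, with $\phi$ a disjunction of nonempty terms. In each round Eve picks a term, Adam picks a literal of this term, and the play returns to the initial state. The state of a literal of $x_t$ has priority $2t$ plus the following offset.
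\[
\begin{array}{c|ccc|ccc}
 &\multicolumn{3}{c|}{\ Q_t=\exists\ }&\multicolumn{3}{c}{\ Q_t=\forall\ }\\
 &\ p_0\ &\ p_1\ &\ p_2\ &\ p_0\ &\ p_1\ &\ p_2\ \\ \hline
x_t&1&2&2&1&0&1\\
\neg x_t\ &2&1&2&1&1&0
\end{array}
\]
All other states have priority $2m+2$. Given a play, let $\ell$ be the least index such that a literal of $x_\ell$ is picked infinitely often. For each of the three functions, the least priority seen infinitely often is attained at a literal of $x_\ell$. The table then gives the following rule.
\begin{quote}
If $x_\ell$ is existential, Eve wins iff exactly one of its literals is picked infinitely often. If $x_\ell$ is universal, she wins iff both are.
\end{quote}

Suppose that $\Phi$ is true, and fix Skolem functions for the existential variables. Eve stores a valuation of the universal variables. In each round she completes it by the Skolem functions and picks a true term, so Adam picks a true literal. If its variable is universal, Eve flips the stored value. Eventually no variable before $x_\ell$ is picked, and the stored values of those variables stop changing. If $x_\ell$ is existential, its value is then constant, so only one of its literals recurs. If it is universal, its two literals are picked alternately. In both cases Eve wins.

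Suppose that $\Phi$ is false. Adam stores a valuation of the existential variables, and completes it by Skolem functions for $\neg\Phi$. He picks a false literal of Eve's term, and flips the stored value if the variable is existential. By the same argument, only one literal of $x_\ell$ recurs if $x_\ell$ is universal, and both do if it is existential. In both cases Eve loses. \qed
\end{proof}

The second family interpolates between the \cc{NP}-hardness of two parity objectives~\cite{CHP07} and that of many Rabin pairs~\cite{EJ99}. It uses the encoding by permutations from~\cite{CPPST24}, repeated on several levels.

\begin{lemma}\label{lem:sat}
Let $N\ge2$ and $k\ge1$, and put $r=\lfloor N/2\rfloor$ and $b=\lfloor\log_2(r+1)\rfloor$. From a CNF formula with at most $k(N-r)b$ variables one can construct, in time polynomial in $N$, $k$ and the formula, an arena and functions $p_1,\dots,p_N$ into $\{1,\dots,2k+1\}$ such that Eve can enforce $\bigcup_z\parity(p_z)$ iff the formula is satisfiable.
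\end{lemma}

\begin{proof}
Divide the variables into blocks of at most $b$ variables, indexed by pairs $(t,u)$ with $0\le t<k$ and $r<u\le N$. Identify the valuations of a block with numbers $g\in\{0,\dots,2^b-1\}$; note that $g\le r$. A \emph{constraint of level $t$} is a triple $(t,x,y)$ with distinct $x,y\in\{1,\dots,N\}$, viewed as an edge from $x$ to $y$. Let
\[
C(t,u,g)=\{(t,j,u)\mid1\le j\le g\}\cup\{(t,u,j)\mid g<j\le r\}.
\]
This nonempty set says that $u$ is inserted after the first $g$ elements of $1,\dots,r$.

In each round Adam picks a clause. Eve picks $(t,u,g)$ such that the valuation $g$ of block $(t,u)$ satisfies the clause. Adam then picks a constraint in $C(t,u,g)$, and the play returns to the initial state. At the constraint $(t,x,y)$ we set $p_y=2t+1$, $p_x=2t+2$, and $p_z=2t+3$ for every other $z$. All other states have priority $2k+1$.

Given a play, let $t$ be the least level that recurs, and let $\Gamma$ be the graph of the recurring constraints of level $t$. The least recurring value of $p_z$ is $2t+1$ if $z$ has an incoming edge in $\Gamma$. It is $2t+2$ if $z$ has an outgoing edge but no incoming edge, and $2t+3$ otherwise. So Eve wins if $\Gamma$ is acyclic, and loses if $\Gamma$ is a cycle.

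If Eve always answers according to one satisfying valuation, all constraints of a level agree with one linear order, and she wins. Conversely, if she wins, she has a memoryless winning strategy, since her objective is Rabin. Suppose that it answers two clauses with $(t,u,g)$ and $(t,u,g')$, where $g<g'$. Adam can alternate between these clauses and pick $(t,u,g')\in C(t,u,g)$ and $(t,g',u)\in C(t,u,g')$. Then $\Gamma$ is a cycle, a contradiction. So her answers are consistent and define a satisfying valuation. \qed
\end{proof}

\begin{lemma}\label{lem:lower}
The lower bounds of Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
In the tests below, every player who is not mentioned has the empty objective, and so does not affect the retaliation objective. If some player other than the index $i$ has the objective $S^\omega$, then the retaliation objective is just $\psi_i$.

\smallskip\noindent\emph{Weights $0$ and $1$.}
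Deciding whether Eve can force the play into the good one of two sinks, in an otherwise acyclic arena, is \cc{PTime}-hard~\cite{Imm81}. This objective can be expressed in every type, so the last remark gives \cc{PTime}-hardness. If there is a parity player, the same remark gives a reduction from parity games.

\smallskip\noindent\emph{Weight $2$.}
Suppose that there is a crowd. Apply Lemma~\ref{lem:sat} with $k=1$ and $N$ twice the number of variables, and exchange Eve and Adam. Give the objectives $\parity(p_z)$ to $N$ members of the crowd, and take another player as the index. The retaliation objective is $\bigcap_z\ov{\parity(p_z)}$, so the test succeeds iff the formula is unsatisfiable. This gives \cc{coNP}-hardness.

In the other cases apply Lemma~\ref{lem:sat} with $N=2$, and put $V=\parity(p_1)\cup\parity(p_2)$. A test with retaliation objective $V$ checks satisfiability. A test with retaliation objective $\ov V$, and with Eve and Adam exchanged, checks unsatisfiability. Such tests are obtained as follows.
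\begin{center}
\begin{tabular}{|l|l|c|}
\hline
index & other players & retaliation objective\\
\hline
parity: $\parity(p_1)$ & parity: complement of $\parity(p_2)$ & $V$\\
any type: $\emptyset$ & two parity: $\parity(p_1)$, $\parity(p_2)$ & $\ov V$\rule{0pt}{2.4ex}\\
\hline
Rabin: $V$ & any type: $S^\omega$ & $V$\\
any type: $\emptyset$ & Rabin: $V$ & $\ov V$\rule{0pt}{2.4ex}\\
\hline
Streett: $\ov V$ & any type: $S^\omega$ & $\ov V$\rule{0pt}{2.4ex}\\
any type: $\emptyset$ & Streett: $\ov V$ & $V$\rule{0pt}{2.4ex}\\
\hline
\end{tabular}
\end{center}
The first row gives \cc{NP}-hardness for two parity players. Every remaining signature of weight $2$ admits both tests of one of the three blocks, and the second test of each block has an empty objective. By Lemma~\ref{lem:test} we can therefore reduce from the following problem: given pairs of CNF formulas $(\alpha_t,\beta_t)$, is there a $t$ such that $\alpha_t$ is satisfiable and $\beta_t$ is not?

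This problem is $\Theta_2^p$-hard by a standard argument (see~\cite{Wag90}). Consider a machine that asks $m$ parallel queries, and let $0\le t\le m$. Let $\alpha_t$ say that there are $t$ positive queries such that the machine accepts when exactly these are answered positively. Let $\beta_t$ say that more than $t$ queries are positive.

\smallskip\noindent\emph{Weight at least $3$.}
Suppose that $\mu(\text{safety})=\infty$. As in~\cite{CDFR}, we reduce from the \cc{PSpace}-hard problem of deciding whether Eve can force a visit to each of the sets $T_1,\dots,T_k$~\cite{FH10}. The index has the empty objective, and $k$ safety players want to avoid $T_1,\dots,T_k$ respectively.

Otherwise we use Lemma~\ref{lem:qbf}. Put $K=\parity(p_1)\cap\parity(p_2)$, which is a Streett objective. By the definition of the weight, one of the following cases applies. In each of them the retaliation objective is $\parity(p_0)\cup K$.
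\begin{itemize}
\item There is a Muller player. He is the index and has the objective $\parity(p_0)\cup K$. Another player has $S^\omega$.
\item There are three parity players. The index has $\parity(p_0)$, and the other two have $\ov{\parity(p_1)}$ and $\ov{\parity(p_2)}$.
\item There are a Rabin player and another heavy player. The latter is the index and has $\parity(p_0)$. The former has $\ov K$.
\item There are a Streett player and another heavy player. The former is the index and has $K$. The latter has $\ov{\parity(p_0)}$.
\item There are a heavy player and a crowd. The heavy player is the index and has $\parity(p_0)$. Each Rabin pair of $\ov K$ is given to its own member of the crowd, using the priorities $1,2,3$. \qed
\end{itemize}
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} prove Theorem~\ref{thm:main}.

\paragraph{{\bf Running time for parity objectives}}
ETH is the assumption that, for some $\delta>0$, satisfiability of 3-CNF formulas with $m$ variables cannot be decided in time $O(2^{\delta m})$~\cite{IPZ01}.

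\begin{theorem}\label{thm:time}
For $n\ge2$ players with priorities $0,\dots,d$, the existence of a DE can be decided in time $n^{O(nd)}|G|^{O(1)}$. Under ETH it cannot be decided in time $n^{o(nd)}|G|^{O(1)}$. The lower bound holds along every sequence of parameters $n_m\ge2$, $d_m\ge3$ that is computable in time polynomial in $m$ and satisfies $n_md_m\log n_m=\Theta(m)$. In particular, it holds for every fixed $n\ge2$ and for every fixed $d\ge3$.
\end{theorem}

\begin{proof}
The objective $W_i$ depends on the pattern for $n$ chains of length $d$. Lemma~\ref{lem:lar} gives a parity game with at most $|S|n^{nd}$ states and $2nd+2$ priorities. A parity game with $M$ states and $c$ priorities can be solved in time $(M+2^c)^{O(1)}$~\cite{CJKLS22}. So we obtain $R$ within the stated time, and the path condition takes polynomial time.

For the lower bound, apply Lemma~\ref{lem:sat} with $k=\lfloor(d-1)/2\rfloor$ and $N=\max(2,n-1)$. It accommodates $\Omega(nd\log n)$ variables, with an absolute constant. If $n=2$, use the test with objectives $\parity(p_1)$ and $\parity(p_2-1)$ and index $1$, which checks satisfiability. If $n\ge3$, use the test built above for a crowd, now with this value of $k$, which checks unsatisfiability. In both cases Lemma~\ref{lem:test} gives a game of polynomial size with $n$ players and priorities $0,\dots,d$. Given a formula with $v$ variables, take $(n,d)=(n_m,d_m)$, with $m$ a large enough constant multiple of $v$. An algorithm with running time $n^{o(nd)}|G|^{O(1)}$ would decide the formula in time $2^{o(v)}$. \qed
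\end{proof}

\section{Complexity of DE for Imperfect Information Games}

We again follow the model of~\cite{CDFR}. The players move in cyclic order, and Player~$i$ has a partition $O_i$ of $S$ into \emph{observations}. Plays now record the actions. The word $\Obs_i(\rho)$ over $O_i\times(\Sigma\cup\{\tau\})$ lists the observation of each state of $\rho$, together with the action if Player~$i$ chose it, and with $\tau$ otherwise. A strategy is \emph{observation-based} if it depends only on the letters so far and the current observation. A DE must consist of such strategies, and each $\lambda_i$ must still enforce $W_i$ against all behaviours of the other players.

\begin{theorem}\label{thm:imperfect}
For every signature $\mu$, the problem $\DE(\mu)$ with imperfect information is \cc{ExpTime}-complete if $\mu(\text{Muller})=0$, and \cc{2ExpTime}-complete otherwise.
\end{theorem}

The upper bounds use the automata-theoretic approach of~\cite{CDFR}.

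\begin{lemma}\label{lem:impupper}
The problem is in \cc{2ExpTime}, and in \cc{ExpTime} if there is no Muller player.
\end{lemma}

\begin{proof}
A DE exists iff some play $\rho\in\bigcap_j\varphi_j$ is, for each $i$, consistent with an observation-based strategy that enforces $W_i$.

Let $L_i=\{\Obs_i(\rho)\mid\rho\text{ is a play outside }W_i\}$, and note that $\ov{W_i}=\bigcup_{j\ne i}(\ov{\varphi_i}\cap\varphi_j)$. For each $j$, add two bits to the arena to turn safety and reachability objectives into co-B\"uchi and B\"uchi objectives. Then $\ov{\varphi_i}$ and $\varphi_j$ are unions of Streett objectives of polynomial size, and so is their intersection. These unions have polynomially many members if there is no Muller player. In general they have exponentially many, as a Muller objective or its complement needs at most one member per value of $\Inf(\rho)$. Taking one copy of the arena per member, we get a nondeterministic Streett automaton for $L_i$ of size $M$, where $M$ is polynomial or exponential respectively. By~\cite{Pit07} we can construct, in time $2^{M^{O(1)}}$, a deterministic parity automaton $\mathcal D_i$ for the complement of $L_i$ with $M^{O(1)}$ priorities.

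Consider the following parity game on $\mathcal D_i$. In each round Adam names an element of $O_i$. Eve answers with an action if it is Player~$i$'s turn, and with $\tau$ otherwise. She wins if $\mathcal D_i$ accepts the resulting word. Her strategies are the observation-based strategies of Player~$i$, extended arbitrarily to impossible observations. Such a strategy is winning iff it enforces $W_i$. This game can be solved in time $2^{M^{O(1)}}$.

A play of a parity game is consistent with a winning strategy of Eve iff she wins it and it never leaves her winning region. For the ``if'' direction, she follows the play, and switches to a winning strategy as soon as Adam departs from it.

It remains to form the product of $G$, all the $\mathcal D_i$, and one bit for each safety or reachability player. We delete the transitions that leave one of the winning regions, and search for a path that satisfies all $\varphi_j$ and is accepted by all $\mathcal D_i$. For each choice of $\Inf(\rho)\subseteq S$ and of the final bits that satisfies all $\varphi_j$, this is a Streett objective. The total time is $2^{M^{O(1)}}$. \qed
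\end{proof}

For the lower bounds, give the objective $S^\omega$ to all players except one. A DE then exists iff that player has an observation-based strategy enforcing his objective. Additional players only move at dummy states. Two-player games with imperfect information are \cc{ExpTime}-hard for reachability and for safety objectives~\cite{CDHR07,BD08}. Once the target is made absorbing, a reachability objective can be expressed in every type other than safety. So the following lemma completes the proof of Theorem~\ref{thm:imperfect}.

\begin{lemma}
Deciding whether Eve has an observation-based strategy that enforces a Muller objective is \cc{2ExpTime}-hard.
\end{lemma}

\begin{proof}
Take an alternating Turing machine for a \cc{2ExpTime}-hard language that uses $2^m$ tape cells, with $m$ polynomial in the input length~\cite{CKS81}. We may assume that all computations halt, and that each non-halting configuration has two successors, indexed by $c\in\{0,1\}$. Configurations are words of length $2^m$. Each symbol of the $c$-successor is determined by $c$ and the old symbols at the same and the adjacent positions.

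Eve writes a stream of \emph{cells}, each consisting of $m$ address bits and a symbol. A \emph{row} ends with a cell of address $1^m$. If the row contains exactly one control state, and this state is existential or universal, then Eve or Adam respectively announces a value $c$. If it is accepting, the play visits a state marked $\mathit{acc}$, and the next row starts a new \emph{attempt}. In all other cases the play moves to an unmarked sink. This part of the arena has polynomial size and is visible to Eve.

In a second, hidden component, Adam runs a nondeterministic automaton of polynomial size on the stream. It can send the play to the sink exactly when there is a \emph{format error}: the addresses fail to count cyclically from $0^m$, or the first row of an attempt is not the initial configuration. A counting error is found by guessing the bit that is wrongly updated.

The automaton can also perform any number of \emph{audits}, one after another. In an audit it selects a cell, and remembers the symbols at and next to it and the next announced $c$. It then selects a cell in the following row of the same attempt; the audit is dropped if the attempt ends first. When bit $l$ of either selected address is read with value $\beta$, the state is marked $(l,\beta)$. If the second cell does not hold the symbol computed for the position of the first, the play visits a state marked $\mathit{err}$. Writing $\Box\Diamond x$ for ``the mark $x$ occurs infinitely often'', Eve's objective is the polynomial-size Muller objective
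\[
\Box\Diamond\mathit{acc}\ \wedge\ \Bigl(\neg\Box\Diamond\mathit{err}\ \vee\ \bigvee_{l=1}^m\bigl(\Box\Diamond(l,0)\wedge\Box\Diamond(l,1)\bigr)\Bigr).
\]

If the machine accepts, Eve writes correct computations and follows an accepting strategy in each attempt. Then $\mathit{acc}$ recurs, and every audit that reaches $\mathit{err}$ selects two different addresses. If this happens infinitely often, some bit $l$ differs infinitely often. So Eve wins.

If the machine rejects, fix an observation-based strategy of Eve. Let Adam announce his values according to a rejecting strategy, restarted in each attempt and followed for as long as the attempt is a correct computation. This determines the stream, independently of the audits. If there is a format error, or if $\mathit{acc}$ occurs finitely often, Eve loses. Otherwise there are infinitely many attempts, all ending in acceptance, so each contains a cell that violates the successor rule. Some address $a$ occurs in this way in infinitely many attempts. Consider the play in which Adam audits one such cell in each of these attempts, selecting the address $a$ in both rows, and performs no other audits. In this play $\mathit{err}$ recurs, and for each $l$ only the mark given by bit $l$ of $a$ occurs. So Eve loses. \qed
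\end{proof}

\section{Conclusion}

The existence of a doomsday equilibrium for parity objectives is \cc{PSpace}-complete from three players on, which settles the case left open in~\cite{CDFR}. More generally, the complexity is now determined for every signature, with perfect and with imperfect information. The perfect-information signatures of weight $1$ are the only ones not matched with a complexity class, and they are in \cc{PTime} iff parity games are. For parity objectives, the running time $n^{O(nd)}|G|^{O(1)}$ is optimal under ETH up to the constant in the exponent, which we have not tried to optimize.

\end{document}
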